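\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\renewcommand{\thesubsection}{\thesection(\roman{subsection})}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\tilde{X}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Pin}{\operatorname{Pin}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title[The Borsuk-Ulam theorem and intersection forms]{The Borsuk-Ulam theorem and intersection forms with local coefficients of $4$-manifolds}
\author{Claude}
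\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nakamura's diagonalization theorem for definite intersection forms with local coefficients.
The $\Pin^-(2)$-monopole equations are reduced to a single odd equation for a continuous spinor.
If the Dirac index were positive, the Borsuk-Ulam theorem would give solutions of every sup norm, which the maximum principle forbids.
Donaldson's theorem is included as the case of trivial coefficients.
\end{abstract}
\keywords{4-manifold, intersection form, Seiberg-Witten equations, Borsuk-Ulam theorem}
\subjclass[2020]{57K41, 57R57}
\maketitle

\section{Introduction}\label{sec:intro}

K.~Fr\o yshov \cite{Froyshov} used $\SO(3)$-instantons to extend Donaldson's theorem \cite{D1,D2} to certain intersection forms with local coefficients.
N.~Nakamura \cite{Nakamura} then obtained such an extension, under different hypotheses, from a twisted version of the Seiberg-Witten equations.
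The purpose of this paper is to give a simpler proof of Nakamura's theorem.

We first fix notation.
Throughout, $X$ is a closed, connected, oriented smooth $4$-manifold, and $l\to X$ is a bundle of infinite cyclic groups.
The flat Euclidean line bundle $l\otimes\R$ is denoted by $\lambda$, and its unit vectors form a double covering $\pi\colon\X\to X$.
By Poincar\'e duality, the cup product gives a unimodular form $Q_{X,l}$ on $H^2(X;l)/\text{torsion}$.
We write $b_2(X;l)$ for its rank and $b_+(X;l)$ for the largest dimension of a positive definite subspace.
For $c\in H^2(X;l)$, let $c^2\in\Z$ be its square and $[c]_2\in H^2(X;\Z/2)$ its reduction mod $2$.

\begin{Theorem}[Nakamura \cite{Nakamura}]\label{thm:main}
Assume that
\begin{enumerate}
\item $Q_{X,l}$ is definite, and
\item $w_1(\lambda)^2=[t]_2$ for some torsion class $t\in H^2(X;l)$.
\end{enumerate}
Then $Q_{X,l}$ is diagonalizable over $\Z$.
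\end{Theorem}

In \cite{Nakamura}, $l$ is nontrivial.
Our proof also applies to trivial $l$, where the statement is Donaldson's theorem.

Here is the outline.
As usual, a theorem of Elkies \cite{Elkies} reduces the problem to showing that a certain Dirac operator $D$ has $\ind D\leq0$ when $b_+(X;l)=0$.
In that case $d^+$ has a right inverse $P$ on $\lambda$-valued forms, so we can solve the curvature equation $d^+a=q(\phi)$ by $a=Pq(\phi)$.
What remains of the monopole equations is
\begin{equation}\label{eq:cubic}
D\phi+\rho(Pq(\phi))\phi=0,
\end{equation}
where $q$ is quadratic and $\rho$ is Clifford multiplication.
This equation is odd in $\phi$.
If $\ind D>0$, the Borsuk-Ulam theorem gives a solution with $\max|\phi|=r$ for every $r>0$.
But the maximum principle bounds $\max|\phi|$, a contradiction.

Let us compare this with the earlier arguments.
There are two proofs in \cite{Nakamura}.
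The first studies the moduli space, and needs its compactness, transversality (also at the reducible), and the topology of the gauge group.
The second, shorter one follows Furuta \cite{Furuta} and Bauer-Furuta \cite{BF}.
One shows that preimages of bounded sets under the monopole map are bounded, constructs a proper finite dimensional approximation, and compares it with its restriction to the fixed point set by equivariant $K$-theory.
Later work on families and involutions \cite{KN,KMT} also rests on finite dimensional approximation, with equivariant cohomology in place of $K$-theory; see also \cite{Konno,Wu}.

Two choices let us omit these steps.
First, once the $1$-form is eliminated, $\{\pm1\}$ acts freely on every sphere of the remaining space.
Hence the classical Borsuk-Ulam theorem suffices.
Second, we take the sphere in the sup norm, which is exactly what the maximum principle controls.
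Hence the only nonlinear estimate needed is the pointwise bound for smooth exact solutions, and properness of the monopole map never enters.
Nor do we use gauge transformations, moduli spaces or generic perturbations.

\begin{Remark}
(1) The spinor bundles, the equations, the index formula and the reduction in \S\ref{sec:proof} are those of \cite{Nakamura}, where $\Spin^{c_-}$-structures are credited to Furuta.
We prove what we need of them.
The pointwise bound is the standard one of Kronheimer-Mrowka \cite{KM}.
The idea of deducing diagonalization from a theorem on equivariant maps of spheres is in \cite{BF}, and it is known that the $\{\pm1\}$-symmetry is enough \cite{Nakamura,KN}.
Eliminating the potential is customary for the Maxwell-Dirac equations \cite{EGS}, and Lemma~\ref{lem:Borsuk} is a classical extension of Borsuk's theorem ({\it cf.} \cite{Deimling}).
Our contribution is to combine these on a sphere of continuous spinors, in Proposition~\ref{prop:exist}.

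(2) Besides standard algebraic topology and linear elliptic theory, including the index theorem, we quote only the finite dimensional Borsuk-Ulam theorem and Elkies' theorem on lattices.
\end{Remark}

The paper is arranged as follows.
Section 2 constructs the Dirac operator and computes its index.
Section 3 proves that the index is nonpositive when $b_+(X;l)=0$.
Section 4 deduces Theorem~\ref{thm:main}.

\section{Spinor bundles and Dirac operators}\label{sec:spinor}

In this section and the next, we fix a Riemannian metric on $X$ and a class $c\in H^2(X;l)$ such that
\begin{equation}\label{eq:c}
[c]_2=w_2(X)+w_1(\lambda)^2.
\end{equation}

\subsection{Spinor bundles}

Since $\OO(2)=\U(1)\rtimes\{\pm1\}$, Euclidean plane bundles $E$ with an isometry $\Lambda^2E\cong\lambda$ are classified by the first cohomology of the sheaf of sections of $\lambda/l$.
The exponential sequence identifies this group with $H^2(X;l)$, the class of $E$ being its twisted Euler class (see \cite{Froyshov}, \S2).
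Take $E$ with Euler class $c$.
Then $w_2(E)=[c]_2$, and the oriented bundle $\pi^*E$ has first Chern class $\pi^*c$.

The rank $7$ bundle $W=TX\oplus E\oplus\lambda$ is oriented, and by \eqref{eq:c},
$$
w_2(W)=w_2(X)+w_2(E)+w_1(\lambda)^2=0.
$$
Choose a spin structure on $W$.
The Clifford algebra of $\R^7$, with $v^2=-|v|^2$, has a real module of dimension $8$.
Let $S$ be the associated Euclidean bundle, on which vectors of $W$ act by skew-adjoint Clifford multiplication.
The Levi-Civita connection and a fixed metric connection on $E$ induce a metric connection $\nabla$ on $S$, compatible with this multiplication.

Let $e_1,\dots,e_4$ be a local oriented orthonormal frame of $TX\cong T^*X$.
The $\pm1$-eigenbundles $S^\pm$ of $-e_1e_2e_3e_4$ are parallel.
Each $e_i$ interchanges them, so both have real rank $4$.
On $S^+$ we have
\begin{equation}\label{eq:sd}
e_1e_2=e_3e_4,\qquad e_1e_3=e_4e_2,\qquad e_1e_4=e_2e_3.
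\end{equation}
In particular, anti-self-dual $2$-forms act on $S^+$ as zero.

Write a local unit section $\nu$ of $\lambda$ as $f_1\wedge f_2$, with $f_1,f_2$ an orthonormal frame of $E$, and put $J_\nu=f_1f_2$.
This is a parallel orthogonal complex structure on $S$.
It commutes with every $e_i$, and $J_{-\nu}=-J_\nu$.
Therefore $\lambda$-valued forms act on $S$ by the globally defined rule
$$
\rho(\alpha\otimes\nu)\phi=\alpha\cdot J_\nu\phi.
$$

\subsection{The index}

Let $D=\sum_i e_i\nabla_{e_i}\colon\Gamma(S^+)\to\Gamma(S^-)$.
It is a real elliptic operator, and $\ind D$ means its real index.

\begin{Proposition}\label{prop:index}
$\ind D=\frac14(c^2-\sign(X))$.
\end{Proposition}
\begin{proof}
On $\X$, the tautological section $\nu$ gives a global complex structure $J$ on $\pi^*S$.
The structure group of $\pi^*W$ reduces to $\SO(4)\times\SO(2)$, whose preimage in $\Spin(7)$ is $\Spin^c(4)$.
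Its central element $\exp(\theta f_1f_2)$ acts on $\pi^*S$ as the scalar $\exp(\theta J)$, and rotates $\pi^*E$ by $2\theta$.
So $\pi^*S$ is the spinor bundle of a $\Spin^c$-structure with determinant $\pi^*E$.
By the index theorem (\cite{LM}, Appendix D), the lift $\tilde D$ of $D$ has complex index
$$
\tfrac18\bigl((\pi^*c)^2-\sign(\X)\bigr)=\tfrac14(c^2-\sign(X)).
$$
The covering involution acts on sections of $\pi^*S$, commutes with $\tilde D$ and anticommutes with $J$.
Its fixed sections are the sections of $S$.
Thus $\ker\tilde D$ and $\ker\tilde D^*$ are the complexifications of $\ker D$ and $\ker D^*$.
\end{proof}

\subsection{The Weitzenb\"ock formula}

For $a\in\Omega^1(X;\lambda)$, locally $a=\alpha\otimes\nu$, put $\nabla_a=\nabla+\alpha\otimes J_\nu$.
This is again a metric connection compatible with multiplication by $TX$, and its Dirac operator is $D_a=D+\rho(a)$.
Its curvature is $F+d\alpha\otimes J_\nu$, where $F$ is the curvature of $\nabla$.
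The general Bochner identity (\cite{LM}, II.8.2) and \eqref{eq:sd} give, on $S^+$,
\begin{equation}\label{eq:W}
D_a^*D_a=\nabla_a^*\nabla_a+R+\rho(d^+a).
\end{equation}
Here $R=\sum_{i<j}e_ie_jF(e_i,e_j)$ is an endomorphism of $S^+$ independent of $a$.

Define the quadratic bundle map $q\colon S^+\to\Lambda^+\otimes\lambda$ by requiring $\langle q(\phi),\omega\rangle=\langle\rho(\omega)\phi,\phi\rangle$ for all $\omega\in\Lambda^+\otimes\lambda$.
We claim that
\begin{equation}\label{eq:q}
\langle\rho(q(\phi))\phi,\phi\rangle=|q(\phi)|^2=2|\phi|^4.
\end{equation}
The first equality is the definition.
For the second, let $|\phi|=1$.
By \eqref{eq:sd}, the standard orthonormal basis of $\Lambda^+\otimes\lambda$ acts on $S^+$ by $\sqrt2\,e_1e_kJ_\nu$, $k=2,3,4$.
Hence $|q(\phi)|^2=2\sum_{k=2}^4\langle J_\nu\phi,e_1e_k\phi\rangle^2$.
The vectors $\phi,e_1e_2\phi,e_1e_3\phi,e_1e_4\phi$ form an orthonormal basis of the fiber of $S^+$, and $J_\nu\phi$ is a unit vector orthogonal to $\phi$.
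So the sum is $1$.

\section{$\Pin^-(2)$-monopoles of prescribed norm}\label{sec:monopole}

We consider the following equations for $(a,\phi)\in\Omega^1(X;\lambda)\times\Gamma(S^+)$:
\begin{equation}\label{eq:monopole}
D_a\phi=0,\qquad d^+a=q(\phi).
\end{equation}
Up to normalization, these are the $\Pin^-(2)$-monopole equations, perturbed by the curvature of the fixed connection on $E$.

\subsection{The pointwise bound}

Let $\kappa$ be the maximum over $X$ of the operator norm of $R$.

\begin{Lemma}\label{lem:bound}
Every smooth solution of \eqref{eq:monopole} satisfies $2\max|\phi|^2\leq\kappa$.
\end{Lemma}
\begin{proof}
At a maximum point of $|\phi|^2$, \eqref{eq:W} and \eqref{eq:q} give
$$
0\leq\tfrac12d^*d|\phi|^2\leq\langle\nabla_a^*\nabla_a\phi,\phi\rangle
=-\langle R\phi,\phi\rangle-2|\phi|^4\leq\kappa|\phi|^2-2|\phi|^4.\qedhere
$$
\end{proof}

\subsection{The Borsuk-Ulam theorem}

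The Borsuk-Ulam theorem \cite{Borsuk} states that a continuous odd map from a sphere about $0$ in an $n$-dimensional normed space to $\R^m$ has a zero if $m<n$.
We use it in the following form.

\begin{Lemma}\label{lem:Borsuk}
Let $B=H\oplus N$ be a real Banach space, with $H$ closed and $N$ finite dimensional, and write $x=x_H+x_N$.
Let $\Sigma\subset B$ be a sphere about $0$.
Suppose that $K\colon\Sigma\to H$ and $h\colon\Sigma\to\R^m$ are continuous and odd, that $K(\Sigma)$ is relatively compact, and that $m<\dim N$.
Then some $x\in\Sigma$ satisfies $x_H=K(x)$ and $h(x)=0$.
\end{Lemma}
\begin{proof}
Given $\varepsilon>0$, cover $K(\Sigma)$ by open $\varepsilon$-balls centered at the points of a finite set $Y=-Y\subset H$.
Let $V$ be the span of $Y$, and put
$$
K_\varepsilon(x)=\frac{\sum_{y\in Y}\mu_y(x)\,y}{\sum_{y\in Y}\mu_y(x)},\qquad
\mu_y(x)=\max\{0,\varepsilon-\|K(x)-y\|\}.
$$
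Then $K_\varepsilon\colon\Sigma\to V$ is continuous, odd, and within $\varepsilon$ of $K$.
By the Borsuk-Ulam theorem, the map
$$
\Sigma\cap(V\oplus N)\to V\oplus\R^m,\qquad x\mapsto(x_H-K_\varepsilon(x),\,h(x))
$$
has a zero $x^\varepsilon$.
Choose a sequence $\varepsilon\to0$ along which $K(x^\varepsilon)$ and $x^\varepsilon_N$ converge.
Since $\|x^\varepsilon_H-K(x^\varepsilon)\|\leq\varepsilon$, the points $x^\varepsilon$ converge, and their limit is the required $x$.
\end{proof}

\subsection{Existence of solutions}

\begin{Proposition}\label{prop:exist}
Suppose $b_+(X;l)=0$ and $\ind D>0$.
Then, for every $r>0$, \eqref{eq:monopole} has a smooth solution with $\max|\phi|=r$.
\end{Proposition}
\begin{proof}
On $\Omega^+(X;\lambda)$, the operator $d^+d^*$ is half the Hodge Laplacian.
Its kernel has dimension $b_+(X;l)=0$, so $P=d^*(d^+d^*)^{-1}$ is defined and $d^+P=1$.
Let $\Pi$ be the $L^2$-projection onto $\ker D^*$, and let $G$ be the Green operator of $D$.
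Thus $DG=1-\Pi$, and the image of $G$ is $L^2$-orthogonal to $\ker D$.

By linear elliptic theory, $P$ and $G$ are bounded from $L^5_k$ to $L^5_{k+1}$ for all $k\geq0$.
Since $5>\dim X$, the inclusion $L^5_1\subset C^0$ is compact, and $L^5_k$ is closed under multiplication for $k\geq1$ (see \cite{Taylor}, Chapter 13).
In particular, $P$ and $G$ are compact operators on continuous sections.
It follows that
$$
T\colon C^0(S^+)\to C^0(S^-),\qquad T(\phi)=\rho(Pq(\phi))\phi
$$
is continuous and bounded on bounded sets.
It is odd because $q$ is even.

Let $B=C^0(S^+)$ with the sup norm, let $N=\ker D$, and let $H$ be the $L^2$-orthogonal complement of $N$ in $B$.
Since $\dim\ker D^*<\dim N$, Lemma~\ref{lem:Borsuk} applies to $K=-G\circ T$ and $h=\Pi\circ T$ on the sphere of radius $r$.
We obtain a continuous spinor $\phi$ such that
\begin{equation}\label{eq:fixed}
\max|\phi|=r,\qquad \phi=\phi_N-GT(\phi),\qquad \Pi T(\phi)=0.
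\end{equation}
As $\phi_N$ is smooth, the middle equation shows that $\phi\in L^5_1$.
If $\phi\in L^5_k$ with $k\geq1$, then $T(\phi)\in L^5_k$, and the same equation gives $\phi\in L^5_{k+1}$.
So $\phi$ is smooth, and so is $a=Pq(\phi)$.
Finally $d^+a=q(\phi)$, and by \eqref{eq:fixed},
$$
D\phi=-(1-\Pi)T(\phi)=-T(\phi)=-\rho(a)\phi.\qedhere
$$
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{Theorem}\label{thm:ineq}
If $b_+(X;l)=0$, then $c^2\leq-b_2(X;l)$ for every $c\in H^2(X;l)$ satisfying \eqref{eq:c}.
\end{Theorem}
\begin{proof}
If $\ind D>0$, then Proposition~\ref{prop:exist} with $2r^2>\kappa$ contradicts Lemma~\ref{lem:bound}.
Hence $c^2\leq\sign(X)$ by Proposition~\ref{prop:index}.
The covering involution splits $H^2(\X;\R)$ orthogonally as $H^2(X;\R)\oplus H^2(X;\lambda)$, and $\sign(\X)=2\sign(X)$.
So $\sign(X)$ is also the signature of $Q_{X,l}$, which is $-b_2(X;l)$.
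\end{proof}

Recall that a vector $w$ of a unimodular lattice is \emph{characteristic} when $w\cdot y\equiv y\cdot y$ mod $2$ for all vectors $y$.

\begin{Lemma}\label{lem:lift}
Under assumption \textup{(2)} of Theorem~\ref{thm:main}, every characteristic vector of $Q_{X,l}$ is represented by a class $c$ satisfying \eqref{eq:c}.
\end{Lemma}
\begin{proof}
({\it Cf.} \cite{AL} and \cite{Nakamura}, \S5.)
Let $x\in H^2(X;l)$ be any representative, and put $u=w_2(X)+[x]_2$.
For every $y\in H^2(X;l)$, Wu's formula gives
$$
u\cup[y]_2=[y]_2\cup[y]_2+[x]_2\cup[y]_2=0.
$$
By Poincar\'e duality, $u$ vanishes on $H_2(X;l)$.
Apply the universal coefficient theorem to the free chain complex $C_*(X;l)$, whose duals with values in $\Z$ and $\Z/2$ compute $H^*(X;l)$ and $H^*(X;\Z/2)$.
It shows that $u$ lies in $\Ext(H_1(X;l),\Z/2)$.
Reduction mod $2$ maps $\Ext(H_1(X;l),\Z)$, the torsion subgroup of $H^2(X;l)$, onto this group.
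Thus $u=[s]_2$ for a torsion class $s$, and we can take $c=x+s+t$.
\end{proof}

The last ingredient is purely arithmetic.

\begin{Theorem}[Elkies \cite{Elkies}]\label{thm:Elkies}
A positive definite unimodular integral lattice of rank $n$ with no characteristic vector of square less than $n$ is isomorphic to $\Z^n$.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both hypotheses survive a change of orientation, so let $Q_{X,l}$ be negative definite.
By Lemma~\ref{lem:lift} and Theorem~\ref{thm:ineq}, each characteristic vector $w$ satisfies $-w\cdot w\geq b_2(X;l)$.
Theorem~\ref{thm:Elkies}, applied to $-Q_{X,l}$, completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} D.~Acosta and T.~Lawson,
{\it Even non-spin manifolds, ${\rm spin}^c$ structures, and duality},
Enseign. Math. {\bf 43} (1997), 27--32.

\bibitem{BF} S.~Bauer and M.~Furuta,
{\it A stable cohomotopy refinement of Seiberg-Witten invariants: I},
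Invent. Math. {\bf 155} (2004), 1--19.

\bibitem{Borsuk} K.~Borsuk,
{\it Drei S\"atze \"uber die $n$-dimensionale euklidische Sph\"are},
Fund. Math. {\bf 20} (1933), 177--190.

\bibitem{Deimling} K.~Deimling,
Nonlinear functional analysis, Springer, Berlin, 1985.

\bibitem{D1} S.~K.~Donaldson,
{\it An application of gauge theory to four dimensional topology},
J. Differential Geom. {\bf 18} (1983), 279--315.

\bibitem{D2} S.~K.~Donaldson,
{\it The orientation of Yang-Mills moduli spaces and $4$-manifold topology},
J. Differential Geom. {\bf 26} (1987), 397--428.

\bibitem{Elkies} N.~D.~Elkies,
{\it A characterization of the $\Z^n$ lattice},
Math. Res. Lett. {\bf 2} (1995), 321--326.

\bibitem{EGS} M.~J.~Esteban, V.~Georgiev and E.~S\'er\'e,
{\it Stationary solutions of the Maxwell-Dirac and the Klein-Gordon-Dirac equations},
Calc. Var. Partial Differential Equations {\bf 4} (1996), 265--281.

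\bibitem{Froyshov} K.~A.~Fr\o yshov,
{\it $4$-manifolds and intersection forms with local coefficients},
J. Differential Geom. {\bf 91} (2012), 233--259; arXiv:1004.0077.

\bibitem{Furuta} M.~Furuta,
{\it Monopole equation and the $\frac{11}{8}$-conjecture},
Math. Res. Lett. {\bf 8} (2001), 279--291.

\bibitem{Konno} H.~Konno,
{\it Gauge theory for families}, arXiv:2604.15071.

\bibitem{KMT} H.~Konno, J.~Miyazawa and M.~Taniguchi,
{\it Involutions, links, and Floer cohomologies}, arXiv:2304.01115.

\bibitem{KN} H.~Konno and N.~Nakamura,
{\it Constraints on families of smooth $4$-manifolds from $\Pin^-(2)$-monopole}, arXiv:2003.12517.

\bibitem{KM} P.~B.~Kronheimer and T.~S.~Mrowka,
{\it The genus of embedded surfaces in the projective plane},
Math. Res. Lett. {\bf 1} (1994), 797--808.

\bibitem{LM} H.~B.~Lawson and M.-L.~Michelsohn,
Spin geometry, Princeton Univ. Press, Princeton, 1989.

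\bibitem{Nakamura} N.~Nakamura,
{\it $\Pin^-(2)$-monopole equations and intersection forms with local coefficients of four-manifolds},
Math. Ann. {\bf 357} (2013), 915--939; arXiv:1009.3624.

\bibitem{Taylor} M.~E.~Taylor,
Partial differential equations III: Nonlinear equations, Springer, New York, 1996.

\bibitem{Wu} H.~Wu,
{\it $\Pin^-(2)$ Bauer-Furuta invariants}, arXiv:2603.27842.
\end{thebibliography}
\end{document}
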